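\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb{R}}}
\newcommand\bS{{\mathbb{S}}}
\newcommand\bH{{\mathbb{H}}}
\newcommand{\ud}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Beltran--Vega identities via polar coordinates]{The Beltran--Vega bilinear identities via polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the identities of Beltran and Vega for the $(n-2)$-plane transform of a product of two Fourier extensions from a sphere or a hyperboloid. Plancherel's theorem and polar coordinates in the plane turn the two sides into the same integral of a square. One argument covers both surfaces, and no convolution of singular measures has to be computed.
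\end{abstract}

\maketitle

\section{Introduction}

Let $S \subset \R^n$ be a hypersurface carrying a measure $\sigma$. The Fourier extension of $g \in L^1(\sigma)$ is the function
$$
\widehat{g \ud\sigma}(w) := \int_S e^{i w\cdot \xi} g(\xi)\, \ud\sigma(\xi), \qquad w \in \R^n.
$$
For transversal curves in the plane, it is classical that the $L^2$ norm of a product of two extensions can be evaluated exactly. In higher dimensions one can return to the plane by integrating out $n-2$ of the variables. This amounts to applying the $(n-2)$-plane transform
$$
T_{n-2,n} f(\Pi,y) := \int_\Pi f(w+y)\, \ud w, \qquad y \in \Pi^\perp,
$$
where $\Pi$ is a subspace of dimension $n-2$. Planchon and Vega \cite{PV} found identities of this kind for the paraboloid, related to earlier estimates of Ozawa and Tsutsumi \cite{OT}, and applied them to nonlinear Schr\"odinger equations. Beltran and Vega \cite{BV} then obtained identities for the sphere and the hyperboloid; see \cite{BN,BNS} for later developments. The aim of this note is to give a simpler proof of the two main theorems of \cite{BV}, which we now state.

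\subsection{The identity for the sphere}

Let $S=\bS^{n-1}_r$ be the sphere of radius $r$, and let $\sigma$ be $r^{-1}$ times surface measure.\footnote{This agrees with \cite{BV} for $r=1$, where the proof is carried out, and with the normalisation given there for circles. For other radii it is forced by scaling.} Write $\xi=\xi^\Pi+\xi^\perp$ with $\xi^\Pi \in \Pi$ and $\xi^\perp \in \Pi^\perp$. Given $\xi,\zeta \in S$ with $\xi^\perp+\zeta^\perp \neq 0$, let $R$ be the reflection of $\Pi^\perp$ in the line spanned by $\xi^\perp+\zeta^\perp$, and set
\begin{equation}\label{eq:tilde}
\tilde\xi := \xi^\Pi+R\xi^\perp, \qquad \tilde\zeta := \zeta^\Pi+R\zeta^\perp .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{BV}}]\label{thm:sphere}
Let $n \geq 3$ and let $\Pi\subset\R^n$ be a subspace of dimension $n-2$. Then
\begin{multline}\label{eq:sphere}
\int_{\Pi^\perp} \Big| (-\Delta_y)^{1/4} T_{n-2,n}\big(\widehat{g_1\ud\sigma}\,\overline{\widehat{g_2\ud\sigma}}\big)(\Pi,y)\Big|^2 \ud y \\
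= (2\pi)^{2(n-1)} \int_{S\times S} K(\xi,\zeta)\, g_1(\xi)\,\overline{g_2(\tilde\xi)}\, g_2(\zeta)\,\overline{g_1(\tilde\zeta)}\, \ud\sigma(\xi)\,\ud\sigma(\zeta),
\end{multline}
where $K(\xi,\zeta) := 2/|\xi^\perp+\zeta^\perp|$.
\end{theorem}

The statement in \cite{BV} leaves the class of data implicit. We prove it for all $g_1,g_2 \in L^2(\sigma)$, and in fact for the larger class of \emph{admissible} data defined in \S\ref{subsec:measure}. The identity holds as written whenever its right-hand side converges absolutely, as it does for bounded data. Otherwise it still holds in $[0,\infty]$, with the right-hand side read as the iterated integral \eqref{eq:right}.

\subsection{The identity for the hyperboloid}

Let $m>0$, $n=d+1$ and $\phi_m(\xi'):=\sqrt{m^2+|\xi'|^2}$, and consider
$$
S=\bH^d_m := \{\xi=(\xi',\xi_n) \in \R^d\times\R : \xi_n=\phi_m(\xi')\}, \qquad \ud\sigma := \frac{\ud\xi'}{\phi_m(\xi')}.
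$$
Given $\omega \in \bS^{d-1}$, let $\Pi:=\langle\omega\rangle^\perp\times\{0\}$, and identify $(s\omega,t)\in\Pi^\perp$ with $(s,t) \in \R^2$. Then $\xi^\perp=(\xi^\omega,\xi_n)$, where $\xi^\omega:=\xi'\cdot\omega$, and the Radon transform in the space variables is
$$
\mathcal{R}\big(f(\cdot,t)\big)(\omega,s)=T_{n-2,n}f(\Pi,(s,t)).
$$
Given $\xi,\zeta\in S$, let $L$ be the Lorentz boost of $\R^2$ that takes $\xi^\perp+\zeta^\perp$ to the vertical axis. Define $\tilde\xi,\tilde\zeta$ by \eqref{eq:tilde}, now with $R:=L^{-1}\operatorname{diag}(-1,1)L$.

\begin{theorem}[{\cite[Theorem 1.6]{BV}}]\label{thm:hyp}
Let $d \geq 2$ and $\omega \in \bS^{d-1}$. Then
\begin{multline}\label{eq:hyp}
\int_{\R^2} \Big| \partial_s^{1/2}\mathcal{R}\big(\widehat{g_1\ud\sigma}(\cdot,t)\,\overline{\widehat{g_2\ud\sigma}}(\cdot,t)\big)(\omega,s)\Big|^2 \ud s\,\ud t \\
= (2\pi)^{2d} \int_{S\times S} K(\xi,\zeta)\, g_1(\xi)\,\overline{g_2(\tilde\xi)}\, g_2(\zeta)\,\overline{g_1(\tilde\zeta)}\, \ud\sigma(\xi)\,\ud\sigma(\zeta),
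\end{multline}
where, almost everywhere,
\begin{equation}\label{eq:Khyp}
K(\xi,\zeta) := \frac{|\xi^\omega-\tilde\xi^\omega|^{1/2}|\zeta^\omega-\tilde\zeta^\omega|^{1/2}}{|\xi^\omega\zeta_n-\zeta^\omega\xi_n|}
= \frac{2(\xi_n+\zeta_n)}{(\xi_n+\zeta_n)^2-(\xi^\omega+\zeta^\omega)^2}.
\end{equation}
\end{theorem}

The same conventions apply here. Schwartz functions of $\xi'$ are admissible, and Remark \ref{rem:L2} extends the identity to all data in $L^2(\sigma)$. The proof also gives the following form of the two identities, together with a criterion for absolute convergence.

\begin{corollary}[{\cite[Corollaries 1.3 and 1.7]{BV}}]\label{cor}
In the setting of either theorem, suppose that
$$
J:=\int_{S\times S} K(\xi,\zeta)|g_1(\xi)|^2|g_2(\zeta)|^2\,\ud\sigma(\xi)\,\ud\sigma(\zeta)<\infty .
$$
Then the right-hand side converges absolutely, and both sides equal
$$
(2\pi)^{2(n-1)}\Big(J-\frac12\int_{S\times S} K(\xi,\zeta)\big|g_1(\xi)g_2(\zeta)-g_2(\tilde\xi)g_1(\tilde\zeta)\big|^2\,\ud\sigma(\xi)\,\ud\sigma(\zeta)\Big).
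$$
Moreover, $J$ is finite for bounded data on the sphere and for Schwartz data on the hyperboloid.
\end{corollary}

\subsection{The method and its relation to earlier work}

The only previous proof that we know of is the one in \cite{BV}. It slices $S$ by planes parallel to $\Pi^\perp$ and applies Plancherel's theorem in $\Pi$, and we keep this first step. It then expands the squared norm as an integral over four frequencies against a Dirac mass. That integral is evaluated by computing the convolution of weighted measures on two circles of different radii and, separately, on two hyperbolas \cite[Lemmas 3.1 and 3.2]{BV}. Finally, the two contributing intersection points are identified, one is discarded, and the resulting square root is simplified to give $K$.

We do not expand the square. Two points of the \emph{same} slice are mirror images of each other, and their difference is normal to the mirror. If the angle of the mirror is used as a variable, the plane transform therefore appears as a Fourier integral in polar coordinates, and its norm can be read off. On the sphere, the kernel $2/|\xi^\perp+\zeta^\perp|$ on the other side simply cancels the Jacobian of polar coordinates for $\xi^\perp+\zeta^\perp$. The hyperboloid is treated in the same way with hyperbolic angles. Thus neither convolution lemma is needed, and no intersection points have to be found.

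The ingredients have precedents. Up to normalisation and an antipodal map, our function $A$ in \eqref{eq:A} is, on the sphere, the bilinear slice average used by Bennett and Nakamura \cite{BN} to study the X-ray transform of $|\widehat{g\ud\sigma}|^2$, and \S\ref{subsec:left} is close in spirit to their work. Describing two frequencies by their midpoint on the surface is the idea behind the Wigner distributions of \cite{Alonso,BGNO}, and \S\ref{subsec:right} plays the role of a Moyal identity; compare \cite{BBGNO}. The change of variables \eqref{eq:pairs} is the planar case of the classical Blaschke--Petkantschin formula (see \cite{Rubin}). Its relative, Drury's identity, was applied in physical space to plane transforms of Schr\"odinger solutions in \cite{BBFGI}. No result from these papers is assumed below.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes coordinates. Both theorems are proved in Section \ref{sec:proofs}, and Corollary \ref{cor} in Section \ref{sec:cor}.

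\section{Notation and preliminaries}\label{sec:prelim}

We identify $\R^n$ with $\Pi\times\R^2$ and write $\xi=(p,x)$ and $\zeta=(q,z)$. The following notation lets us treat the two surfaces together.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & \text{sphere} & \text{hyperboloid}\\ \hline
e_\theta & (\cos\theta,\sin\theta) & (\sinh\theta,\cosh\theta)\\
\nu_\theta=\partial_\theta e_\theta & (-\sin\theta,\cos\theta) & (\cosh\theta,\sinh\theta)\\
\text{angles of points, } I & \R/2\pi\mathbb{Z} & \R\\
\text{angles of lines, } \Theta & [0,\pi) & \R\\
\text{range $P$ of $p$} & \{p\in\Pi:|p|<r\} & \Pi\\
\text{radius $\rho=\rho(p)$ of a slice} & \sqrt{r^2-|p|^2} & \sqrt{m^2+|p|^2}\\
\text{symbol } M(v) & |v| & |v_1|
\end{array}
$$

\subsection{Fourier transform}\label{subsec:FT}
On $\R^k$ we use $\widehat h(y)=\int e^{iy\cdot v}h(v)\,\ud v$, so that $\|\widehat h\|_2^2=(2\pi)^k\|h\|_2^2$. The half derivative in either theorem sends $\widehat h$ to the Fourier transform of $M^{1/2}h$. Its squared norm in $L^2(\R^2)$, finite or not, is therefore $(2\pi)^2\int M|h|^2$.

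\subsection{Polar coordinates and reflections}
In both cases $|\det(e_\theta,\nu_\theta)|=1$ and $\partial_\theta\nu_\theta=\mp e_\theta$. The maps $(\lambda,\theta)\mapsto\lambda e_\theta$ and $(\lambda,\theta)\mapsto\lambda\nu_\theta$ are injective on $(\R\setminus\{0\})\times\Theta$, and
\begin{equation}\label{eq:polar}
\ud v=|\lambda|\,\ud\lambda\,\ud\theta \qquad \text{for } v=\lambda e_\theta \text{ and for } v=\lambda\nu_\theta.
\end{equation}
Define the reflection
$$
R_\theta(ae_\theta+\tau\nu_\theta):=ae_\theta-\tau\nu_\theta .
$$
Since $e_{\theta+\gamma}=\cos\gamma\, e_\theta+\sin\gamma\,\nu_\theta$, with $\cosh$ and $\sinh$ in the hyperbolic case, we have
\begin{equation}\label{eq:mirror}
R_\theta e_\alpha=e_{2\theta-\alpha}.
\end{equation}
If $x+z=\lambda e_\theta \neq 0$, then $R_\theta$ is the map $R$ in \eqref{eq:tilde}. For the hyperboloid this holds because $L$ takes $e_\theta$ to $(0,1)$ and $\nu_\theta$ to $(1,0)$.

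\subsection{The surface measure}\label{subsec:measure}
In the parametrisation $\xi=(p,\rho e_\alpha)$, with $p\in P$ and $\alpha\in I$,
\begin{equation}\label{eq:sigma1}
\ud\sigma=\ud\alpha\,\ud p.
\end{equation}
Indeed, on the sphere the area element is $\rho\sqrt{1+|\nabla\rho|^2}=r$. On the hyperboloid $\xi^\omega=\rho\sinh\alpha$ and $\xi_n=\rho\cosh\alpha$, so $\ud\xi^\omega/\xi_n=\ud\alpha$ for fixed $p$.

One can also integrate in $p$ first. Write $p=\ell\kappa$ with $\ell>0$ and $\kappa\in\bS^{n-3}$, where $\bS^0$ carries counting measure. As $|\ell\,\ud\ell|=|\rho\,\ud\rho|$ and $\ud x=\rho\,\ud\rho\,\ud\alpha$,
\begin{equation}\label{eq:sigma2}
\ud\sigma=\ell^{n-4}\,\ud\kappa\,\ud x=:\ud\mu_x(p)\,\ud x .
\end{equation}
Here $\mu_x$ lives on the sphere $\{p:(p,x)\in S\}$, and we set $\mu_x=0$ if that set is empty or a point. Since $R_\theta$ preserves $\rho$, we have $\mu_{R_\theta x}=\mu_x$.

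We call a Borel function $g$ on $S$ \emph{admissible} if
$$
p\mapsto\int_I|g(p,\rho e_\alpha)|\,\ud\alpha \quad\text{belongs to } L^1(P)\cap L^2(P).
$$
On the sphere every $g\in L^2(\sigma)$ is admissible, by the Cauchy--Schwarz inequality. For $0\le g\in L^1(\sigma)$, Plancherel's theorem shows that admissibility just means that $T_{n-2,n}(|\widehat{g\ud\sigma}|^2)(\Pi,0)$ is finite.

\section{The proofs of Theorems \ref{thm:sphere} and \ref{thm:hyp}}\label{sec:proofs}

Let $g_1,g_2$ be admissible. For $\theta\in\Theta$ and $\tau\in\R$, put
\begin{equation}\label{eq:A}
A(\theta,\tau):=\int_\R\int g_1(p,x)\,\overline{g_2(p,R_\theta x)}\,\ud\mu_x(p)\,\ud a, \qquad \text{where } x=ae_\theta+\tau\nu_\theta .
\end{equation}
We show that, in either theorem, both sides are equal to
\begin{equation}\label{eq:square}
2(2\pi)^{2(n-1)}\int_\Theta\int_\R M(\nu_\theta)\,|A(\theta,\tau)|^2\,\ud\tau\,\ud\theta .
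\end{equation}

\subsection{The left-hand side}\label{subsec:left}
Let $F(y):=T_{n-2,n}\big(\widehat{g_1\ud\sigma}\,\overline{\widehat{g_2\ud\sigma}}\big)(\Pi,y)$. By \eqref{eq:sigma1}, $\widehat{g_j\ud\sigma}(\cdot,y)$ is the Fourier transform on $\Pi$ of the $L^1\cap L^2$ function $p\mapsto \mathbf{1}_P(p)\int_I e^{iy\cdot\rho e_\alpha}g_j(p,\rho e_\alpha)\,\ud\alpha$. Apply Plancherel's theorem in $\Pi$, and substitute $\beta=2\theta-\alpha$ with $\theta\in\Theta$. By \eqref{eq:mirror}--\eqref{eq:sigma2},
\begin{align*}
(2\pi)^{2-n}F(y)
&=\int_P\int_I\int_I e^{iy\cdot(\rho e_\alpha-\rho e_\beta)}g_1(p,\rho e_\alpha)\,\overline{g_2(p,\rho e_\beta)}\,\ud\beta\,\ud\alpha\,\ud p\\
&=2\int_\Theta\int_S e^{iy\cdot(x-R_\theta x)}g_1(p,x)\,\overline{g_2(p,R_\theta x)}\,\ud\sigma(p,x)\,\ud\theta\\
&=2\int_\Theta\int_\R e^{iy\cdot 2\tau\nu_\theta}A(\theta,\tau)\,\ud\tau\,\ud\theta .
\end{align*}
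The first integral converges absolutely, by admissibility and the Cauchy--Schwarz inequality in $p$. This justifies the use of Fubini's theorem, and shows that \eqref{eq:A} converges absolutely almost everywhere and that $A\in L^1$.

The last line is a Fourier integral in the polar coordinates $v=2\tau\nu_\theta$, for which $\ud v=4|\tau|\,\ud\tau\,\ud\theta$. Thus $F=\widehat h$, where
\begin{equation}\label{eq:h}
h(2\tau\nu_\theta):=(2\pi)^{n-2}\,\frac{A(\theta,\tau)}{2|\tau|}
\end{equation}
and $h:=0$ elsewhere. By \S\ref{subsec:FT}, the left-hand side equals
$$
(2\pi)^2\int_{\R^2}M|h|^2
=(2\pi)^{2(n-1)}\int_\Theta\int_\R 2|\tau|M(\nu_\theta)\,\frac{|A(\theta,\tau)|^2}{4\tau^2}\,4|\tau|\,\ud\tau\,\ud\theta,
$$
which is \eqref{eq:square}.

\subsection{The right-hand side}\label{subsec:right}
For almost every $(\xi,\zeta)\in S\times S$ we can write, in a unique way, $x+z=\lambda e_\theta$ with $\lambda\ne0$ and $\theta\in\Theta$. Then
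\begin{equation}\label{eq:pairs}
x=ae_\theta+\tau\nu_\theta,\qquad z=be_\theta-\tau\nu_\theta,\qquad \ud x\,\ud z=|\lambda|\,\ud a\,\ud b\,\ud\tau\,\ud\theta,
\end{equation}
where $b=\lambda-a$. To obtain the Jacobian, note that $\ud z=|\lambda|\,\ud\lambda\,\ud\theta$ for fixed $x$ by \eqref{eq:polar}, and then that $\ud x=\ud a\,\ud\tau$ for fixed $\theta$. In these coordinates
$$
K(\xi,\zeta)=\frac{2M(\nu_\theta)}{|\lambda|}.
$$
For the sphere this is the definition of $K$. For the hyperboloid, the first fraction in \eqref{eq:Khyp} has numerator $2|\tau|\cosh\theta$ and denominator $|\det(x,z)|=|\tau\lambda|$, while the second is $2\lambda\cosh\theta/\lambda^2$ with $\lambda>0$. The factors $|\lambda|$ therefore cancel, and \eqref{eq:sigma2} gives
\begin{equation}\label{eq:measure}
K(\xi,\zeta)\,\ud\sigma(\xi)\,\ud\sigma(\zeta)=2M(\nu_\theta)\,\ud\mu_x(p)\,\ud a\;\ud\mu_z(q)\,\ud b\;\ud\tau\,\ud\theta .
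\end{equation}
Hence the integral over $S\times S$ in \eqref{eq:sphere} or \eqref{eq:hyp} is
\begin{multline}\label{eq:right}
2\int_\Theta\int_\R M(\nu_\theta)\Big(\int_\R\int g_1(p,x)\,\overline{g_2(p,R_\theta x)}\,\ud\mu_x(p)\,\ud a\Big)\\
\times\Big(\int_\R\int g_2(q,z)\,\overline{g_1(q,R_\theta z)}\,\ud\mu_z(q)\,\ud b\Big)\,\ud\tau\,\ud\theta .
\end{multline}
This is Fubini's theorem if the integral converges absolutely, Tonelli's theorem if $g_1,g_2\geq0$, and the agreed order of integration otherwise. The first bracket is $A(\theta,\tau)$. The second is $\overline{A(\theta,\tau)}$, because $R_\theta z=be_\theta+\tau\nu_\theta$ and $\mu_z=\mu_{R_\theta z}$. So the right-hand side also equals \eqref{eq:square}, and both theorems are proved. \qed

\begin{remark}\label{rem:L2}
Theorem \ref{thm:hyp} remains true, without any $L^1$ hypothesis, whenever the functions $\psi_j(\xi'):=g_j(\xi',\phi_m(\xi'))/\phi_m(\xi')$ lie in $L^2(\R^d)$. This includes all $g_j\in L^2(\sigma)$. In that case $\widehat{g_j\ud\sigma}(\cdot,t)$ is the $L^2$ Fourier transform of $e^{it\phi_m}\psi_j$, and only the convergence of \eqref{eq:A} and the formula $F=\widehat h$ need to be checked.

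Let $h^*$ be the function \eqref{eq:h} formed with $|g_1|$ and $|g_2|$. Reversing the substitutions of \S\ref{subsec:left}, for every $B>0$ we get
\begin{align*}
\int_{|v_1|\le B}h^*(v)\,\ud v&=(2\pi)^{d-1}\int_\Pi\int_{|\eta-\eta'|\le B}|\psi_1(p+\eta\omega)\,\psi_2(p+\eta'\omega)|\,\ud\eta\,\ud\eta'\,\ud p\\
&\le 2B(2\pi)^{d-1}\|\psi_1\|_2\|\psi_2\|_2 .
\end{align*}
Thus $(1+|v|)^{-2}h^*\in L^1$, and \eqref{eq:A} converges absolutely almost everywhere. The truncations $g_j\mathbf{1}_{\{\xi_n\le N\}}$ are admissible, so the corresponding functions satisfy $F_N=\widehat{h_N}$. As $N\to\infty$, Plancherel's theorem and the Cauchy--Schwarz inequality give $F_N\to F$ in $L^\infty_tL^1_s$. Also $h_N\to h$ almost everywhere, with $|h_N|\le h^*$. Hence $F=\widehat h$ as tempered distributions.
\end{remark}

\section{The proof of Corollary \ref{cor}}\label{sec:cor}

The measure \eqref{eq:measure} is symmetric in $\xi$ and $\zeta$. It is also invariant under $\tau\mapsto-\tau$, which is the map $(\xi,\zeta)\mapsto(\tilde\xi,\tilde\zeta)$. Consequently the functions
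$$
\Phi:=g_1(\xi)g_2(\zeta) \qquad\text{and}\qquad \Psi:=g_2(\tilde\xi)g_1(\tilde\zeta)
$$
both have squared norm $J$ in the $L^2$ space of this measure. The integral over $S\times S$ in the theorems is their inner product, so it converges absolutely. By \eqref{eq:square} it is real, and hence equal to $J-\frac12\|\Phi-\Psi\|^2$.

For the last assertion on the sphere, it suffices to take $g_1=g_2=1$. Then $A(\theta,\cdot)$ is the density of $x\cdot\nu_\theta$ under $\sigma$, which is $|\bS^{n-2}|(r^2-\tau^2)^{(n-3)/2}$ on $|\tau|<r$ and zero elsewhere. So $J=2\int_\Theta\int_\R A^2\,\ud\tau\,\ud\theta<\infty$ by \eqref{eq:right}. On the hyperboloid $a,b\ge m$ in \eqref{eq:pairs}, and therefore
$$
K(\xi,\zeta)=\frac{2(\xi_n+\zeta_n)}{(a+b)^2}\le\frac{\xi_n+\zeta_n}{2m^2}.
$$
This makes $J$ finite for Schwartz data. \qed

\end{document}
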